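# Exploration-Exploitation in Large Random Games: The Critical Exploration Rate of Q-Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much exploration do Q-learning agents need to reach equilibrium in a typical game? For two-player games with $n$ actions and negatively correlated Gaussian payoffs, Galla and Farmer predicted a phase transition at an exploration rate $\tau_{\rm GF}/\sqrt n$, using a non-rigorous path-integral calculation. We prove that below this rate, with high probability, *every* quantal response equilibrium (QRE) is unstable. Smooth Q-learning therefore fails to converge from almost every initial condition. For weakly competitive games the prediction is exact: above the predicted rate there is a stable QRE. For nearly zero-sum games it is not exact, and non-convergence persists up to a rate that is larger by an unbounded factor. For every correlation in $(-1,0)$, the transition takes place at order $n^{-1/2}$.

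## 1 Introduction

Exploration determines both where multi-agent learning goes and whether it comes to rest. Leonardos and Piliouras [13] proved that *smooth Q-learning* (SQL) converges to the set of QRE in weighted potential games. They also showed, in $2\times2$ coordination games, that changing the exploration rate triggers phase transitions. Convergence was later established in zero-sum polymatrix games [14], and in general games and random networks under sufficiently strong exploration [12, 15]. These results leave open where the phase transition lies in a large game without special structure.

The accepted answer comes from statistical physics. Building on [18], Galla and Farmer [11] drew the payoffs at random and computed a boundary below which learning should not converge. The calculation has since been extended to many players and other ensembles [7, 8, 19]. It assumes that a mean-field process has a fixed point and tests that point against perturbations of zero frequency. However, random games can have exponentially many equilibria in expectation [17], and one stable equilibrium suffices to attract an open set of trajectories. To our knowledge, neither side of the predicted transition has been proved.

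**Our approach & results.** We study SQL in the Galla–Farmer ensemble, with payoff correlation $-\gamma\in(-1,0)$ and exploration rate $\tau/\sqrt n$.

*Non-convergence.* We define a threshold $\tau_*\ge\tau_{\rm GF}>0$ by scalar equations. For $\tau<\tau_*$, all QRE are unstable and almost no trajectory converges (Theorem 3.1). The statement concerns the finite game over an infinite time horizon.

*The location of the transition.* For small $\gamma$, we have $\tau_*=\tau_{\rm GF}$ and a stable QRE exists whenever $\tau>\tau_{\rm GF}$. For every $\gamma$, one exists once $\tau$ exceeds an absolute constant (Theorem 4.1). By comparison, the global convergence criterion of [12] requires an exploration rate of order $\sqrt{\ln n}$ in these games. As $\gamma\to1$, perturbations of nonzero frequency become unstable first and $\tau_*/\tau_{\rm GF}\to\infty$ (Theorem 4.2).

We count equilibria with the Kac–Rice formula. Ben Arous, Fyodorov and Khoruzhenko [4] used it to exclude stable equilibria of isotropic Gaussian vector fields, whose Jacobians have an explicit eigenvalue law. Here the law of the Jacobian depends on the unknown equilibrium. Our main idea is that stability makes the log-determinant harmonic on a half-plane, which forces it to agree with that of a weighted zero-sum game.

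## 2 Preliminaries: Random Games and SQL

Two agents have $n$ actions each. At the action pair $(i,j)$ they receive $A_{ij}$ and $B_{ji}$. The pairs $(A_{ij},B_{ji})$ are independent centered Gaussian vectors with unit variances and correlation $-\gamma$, where $0<\gamma<1$. Given choice distributions $\pi_1,\pi_2$, the reward vectors are $r_1=A\pi_2$ and $r_2=B\pi_1$. The SQL dynamics are
$$\dot\pi_{ki}/\pi_{ki}=\beta\,[r_{ki}-\pi_k^Tr_k]-\alpha\,[\ln\pi_{ki}-\pi_k^T\ln\pi_k].$$
We fix $\tau>0$, take the exploration rate $\alpha/\beta=\tau/\sqrt n$, and put $g=1/\tau$. "With high probability" (whp) refers to $n\to\infty$ with $\gamma,\tau$ fixed.

Write $\langle\cdot\rangle$ for the average of the coordinates of a vector. Let $x=n\pi_1$, $y=n\pi_2$, $G=gA/\sqrt n$ and $H=gB/\sqrt n$. After rescaling time, SQL is generated by
$$\dot u=Gy-u,\qquad \dot v=Hx-v,\qquad x=e^u/\langle e^u\rangle,\quad y=e^v/\langle e^v\rangle. \tag{1}$$
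The rest points of (1) are the QRE. Set
$$X=\operatorname{diag}(x)-xx^T/n,\quad Y=\operatorname{diag}(y)-yy^T/n,\quad \Delta(\lambda)=\det(I-\lambda^{-2}GYHX).$$
Apart from $-1$, the eigenvalues of the Jacobian of (1) are the numbers $\lambda-1$ with $\Delta(\lambda)=0$. A QRE is *unstable* if $\Delta$ has a zero with $\operatorname{Re}\lambda>1$. It is *stable* if $\Delta$ has no zero with $\operatorname{Re}\lambda\ge1$.

**The thresholds.** Let $Z\sim N(0,1)$. A *profile* at $\tau$ is a positive random variable $\mathsf x$ such that, for some $\kappa,\sigma>0$ and $\rho\in\mathbb R$,
$$\ln\mathsf x+\kappa\mathsf x=\sigma Z-\rho,\quad \mathbb E\mathsf x=1,\quad \sigma^2=g^2\,\mathbb E\mathsf x^2,\quad \kappa=\gamma g^2\,\mathbb E\frac{\mathsf x}{1+\kappa\mathsf x}. \tag{2}$$
These are the fixed-point equations of [11, 19]. For $\operatorname{Re}\lambda>0$, define $\kappa(\lambda)$, with positive real part, and $\Lambda(\lambda)$ by
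$$\kappa(\lambda)=\gamma g^2\,\mathbb E\frac{\mathsf x}{\lambda+\kappa(\lambda)\mathsf x},\qquad \Lambda(\lambda)=g^2\,\mathbb E\Big|\frac{\mathsf x}{\lambda+\kappa(\lambda)\mathsf x}\Big|^2 .$$
They are well defined by Lemma A.1. The Galla–Farmer stability criterion is $\Lambda(1)\le1$. We put
$$\begin{aligned}\tau_{\rm GF}(\gamma)&=\inf\{\tau:\text{some profile at $\tau$ has }\Lambda(1)\le1\},\\ \tau_*(\gamma)&=\inf\{\tau:\text{some profile at $\tau$ has }\Lambda(\lambda)\le1\text{ for all }\operatorname{Re}\lambda\ge1\}.\end{aligned}$$

## 3 Non-Convergence below the Critical Exploration Rate

**Theorem 3.1 (Non-convergence in typical games).** *Let $0<\gamma<1$ and $0<\tau<\tau_*(\gamma)$. Then whp every QRE is unstable, and the interior initial conditions from which SQL converges form a set of Lebesgue measure zero.*

The flow over a finite time interval is a diffeomorphism. Hence the conclusion also holds for every exploration schedule that is fixed in advance and eventually constant at this rate. In particular, an initial phase of strong exploration, as in the policies of [13], does not help.

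The first step is to show that all QRE spread over a positive fraction of the actions.

**Lemma 3.2.** *For all $0<\gamma<1$ and $\tau>0$ there is $Q$ such that whp every QRE has $\langle x^2\rangle,\langle y^2\rangle\le Q$.*

Negative correlation is essential here, since games with independent payoffs typically have equilibria supported on at most two actions [3].

For the second step, write $G$ as $-\gamma H^T$ plus independent noise. Without the noise, the game is weighted zero-sum. Intuitively, the noise can create exponentially many equilibria only by increasing the Jacobian determinant exponentially, and at an equilibrium that is not unstable it cannot do so. The remaining Kac–Rice integral has polynomial size and concentrates on solutions of (2). For $\tau<\tau_*$, each of these is unstable except with exponentially small probability. The proofs are in Appendix B.

## 4 From Instability to a Sharp Threshold

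As exploration decreases from infinity, the QRE that starts at uniform play almost surely traces a smooth curve, the *principal branch* [16]. We call its first point with the given exploration rate the *principal QRE*.

**Theorem 4.1 (Sharp threshold).** *There are absolute constants $\gamma_0,\tau_0>0$ such that the principal QRE is stable whp in each of the following cases:*

*(i) $0<\gamma<\gamma_0$ and $\tau>\tau_{\rm GF}(\gamma)$;*

*(ii) $0<\gamma<1$ and $\tau>\tau_0$.*

*Thus, for $\gamma<\gamma_0$, the set of initial conditions from which SQL converges whp has measure zero if $\tau<\tau_{\rm GF}$, and nonempty interior if $\tau>\tau_{\rm GF}$.*

**Theorem 4.2 (Location of the thresholds).** *We have $0<\tau_{\rm GF}\le\tau_*<\infty$. For small $\gamma$ the two thresholds coincide, and they tend to $\sqrt e$ as $\gamma\to0$. For $\gamma$ near $1$, with absolute constants $c,C>0$,*
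$$\tau_{\rm GF}(\gamma)\le\frac{C(1-\gamma)}{\ln\frac1{1-\gamma}},\qquad \tau_*(\gamma)\ge c\,(1-\gamma).$$

The value $\sqrt e$ agrees with [19]. The last two bounds, together with Theorem 3.1, show that nearly zero-sum games have a wide range of exploration rates at which the criterion of [11] predicts convergence although no stable QRE exists.

The stability in Theorem 4.1 is local. We do not prove that $\tau_*$ is sharp for $\gamma\ge\gamma_0$, nor that the non-convergent trajectories have positive Lyapunov exponents.

## A The Mean-Field Equations

**Lemma A.1.** *Let $\mathsf x>0$ be square integrable, $\operatorname{Re}\lambda>0$ and $r(k)=\mathsf x/(\lambda+k\mathsf x)$. The system $k_1=\gamma g^2\mathbb Er(k_2)$, $k_2=\gamma g^2\mathbb Er(k_1)$ has exactly one solution with $\operatorname{Re}k_i\ge0$. It satisfies $k_1=k_2=:\kappa(\lambda)$, is analytic in $\lambda$, and obeys*
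$$1-\gamma\Lambda(\lambda)=\gamma g^2\,\frac{\operatorname{Re}\lambda}{\operatorname{Re}\kappa(\lambda)}\,\mathbb E\frac{\mathsf x}{|\lambda+\kappa(\lambda)\mathsf x|^2}>0. \tag{3}$$

*Proof.* We have $|r|\le\mathsf x/\operatorname{Re}\lambda$ and $\operatorname{Re}r=|r|^2(\operatorname{Re}\lambda/\mathsf x+\operatorname{Re}k)$. Brouwer's theorem on a half-disc gives a solution $k_1=k_2=\kappa(\lambda)$, and taking real parts gives (3).

For any solution put $m_i=\gamma g^2\mathbb E|r(k_i)|^2$. Taking real parts gives $m_1m_2<1$. Since $r(k)-r(k')=(k'-k)r(k)r(k')$, two applications of Cauchy–Schwarz give $|k_i-\kappa(\lambda)|\le\gamma\Lambda\sqrt{m_1m_2}\,|k_i-\kappa(\lambda)|$. This proves uniqueness. Analyticity follows from the implicit function theorem, because $\gamma\Lambda<1$. ∎

For a profile, it follows that $\Lambda(\lambda)\le\sigma^2/(\operatorname{Re}\lambda)^2$, and that $\Lambda\to0$ as $|\lambda|\to\infty$ in $\operatorname{Re}\lambda\ge1/2$.

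Let $w(s)$ solve $w+\ln w=s$, and put $p=w'=w/(1+w)$, so that $p'=w/(1+w)^3$. In expectations these functions are evaluated at $s=\mu+\sigma Z$. Substituting $\mathsf x=w/\kappa$ turns (2) into
$$\kappa=\mathbb Ew,\qquad \gamma\sigma^2=\frac{\mathbb Ew^2}{\mathbb Ep},\qquad g^2=\frac{\sigma^2(\mathbb Ew)^2}{\mathbb Ew^2},\quad\text{with}\quad\Lambda(1)=\frac{\mathbb Ep^2}{\gamma\,\mathbb Ep}=\frac{\sigma^2\,\mathbb Ep^2}{\mathbb Ew^2}. \tag{4}$$
By the monotone likelihood ratio property, $\mathbb Ew^2/\mathbb Ep$ and $\mathbb Ew^2/\mathbb Ep^2$ increase strictly in $\mu$, the first from $0$ to $\infty$. So, for fixed $\gamma$, the profiles form a continuous curve $(\mathsf x_\sigma,g(\sigma))$, $\sigma>0$. Equations (2) and $\mathbb E\ln\mathsf x\le0$ give
$$g\le\sigma,\qquad \kappa\le\gamma g^2,\qquad \mathsf x_\sigma\le e^{\sigma Z+\sigma^2}. \tag{5}$$
The curve therefore extends continuously in $L^2$ to $\mathsf x_0=1$, $g(0)=0$.

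**Lemma A.2.** *The two numbers $\mathbb Ep$ and $\sigma^2\mathbb Ew^2/(\mathbb Ew)^2$ determine $(\mu,\sigma)$.*

*Proof.* A level set of $\mathbb Ep$ is a graph over $\sigma$. Along it $\sigma\,ds/d\sigma=s-s_0$, where $\mathbb E[p'\cdot(s-s_0)]=0$. The derivative of the second number has the sign of $1+a-b$, where
$$a=\mathbb E[wp\cdot(s-s_0)]/\mathbb Ew^2,\qquad b=\mathbb E[p\cdot(s-s_0)]/\mathbb Ew .$$
We show that $1+a-b>0$. Since $wp/p'$ is increasing, $a>0$. Let $F=p\cdot(s-s_0)-w=p\cdot(\ln w-1-s_0)$. If $\mathbb EF\le0$, then $b\le1$ and we are done.

Suppose that $\mathbb EF>0$. The function $F$ changes sign once, from negative to positive, at some $s_1>s_0$. Hence $\mathbb E[wF]\ge w(s_1)\mathbb EF>0$, so $a>1$. Moreover,
$$0=\sigma^2\mathbb EF'=\mathbb E[(s-\mu)F]>(s_1-\mu)\mathbb EF,$$
so $\mu>s_0$. If $s_0\ge-3$, then $p\cdot(s-s_0)\le2w$ pointwise, because $\ln w-w\le-1$. Thus $b\le2$ and we are done.

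Finally, suppose that $s_0<-3$. We claim that $p'(s_0+t)\ge p'(s_0-t)$ for all $t>0$. If $w=w(s_0+t)\le1/2$, this follows from the monotonicity of $p'$. Otherwise $p'(s_0-t)\le e^{2s_0}/(we^w)\le1/(9we^w)\le p'(s_0+t)$. Since $\mu>s_0$, the claim contradicts $\mathbb E[p'\cdot(s-s_0)]=0$. ∎

**Lemma A.3.** *(i) For $\gamma$ bounded away from $1$, the profiles with $\Lambda(1)\le1$ have bounded $\sigma$.*

*(ii) For small $\gamma$ there is $\sigma_c=1+O(\gamma)$ such that $\Lambda(1)>1$ if $\sigma>\sigma_c$, and $\sup_{\operatorname{Re}\lambda\ge1}\Lambda<1$ if $\sigma<\sigma_c$. Moreover, $\max_{\sigma\le\sigma_c}g(\sigma)\to e^{-1/2}$ as $\gamma\to0$.*

*Proof.* (i) Let $\sigma\to\infty$. At $\mu=-\sigma$, the ratio $\mathbb Ew^2/(\sigma^2\mathbb Ep^2)$ tends to $\mathbb E[(Z-1)^2\mid Z>1]<1$. So $\Lambda(1)\le1$ forces $\mu\ge-\sigma$. Then $\mathbb Ep^2/\mathbb Ep\to1$, and (4) gives $\Lambda(1)>1$, a contradiction.

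(ii) By (i) and the bounds $\Lambda\le\sigma^2$, $g\le\sigma$, we may restrict $\sigma$ to a fixed interval $[1/2,C]$. Put $k=e^\mu$ and $w=k\tilde x$, so that $\ln\tilde x+k\tilde x=\sigma Z$. By (4), $\gamma/k$, $\Lambda(1)$ and $g^2$ are smooth functions of $(k,\sigma)$ on $k\ge0$. At $k=0$ the first is positive, and the others equal $\sigma^2$ and $\sigma^2e^{-\sigma^2}$.

Hence $k$ and $dk/d\sigma$ are $O(\gamma)$ along the curve of profiles. It follows that $\Lambda(1)=\sigma^2+O(\gamma)$ is strictly increasing and that $g^2=\sigma^2e^{-\sigma^2}+O(\gamma)$.

It remains to maximize over $\lambda$. The analytic function $\kappa(\lambda)$ is $O(\gamma)$ on $\operatorname{Re}\lambda>1/2$. By Cauchy's estimates and (5), $\Lambda-\sigma^2/|\lambda|^2$ is $O(\gamma)$ in $C^2$ on $\operatorname{Re}\lambda\ge1$. Since also $\Lambda(\bar\lambda)=\Lambda(\lambda)$, the maximum is attained at $\lambda=1$ for small $\gamma$. ∎

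## B Omitted Proofs of Section 3

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. In statements about the Wasserstein distance $\mathcal W_2$, a vector stands for the empirical law of its coordinates. Constants $c,C$ do not depend on $n$. The event $\mathcal N=\{\|A\|,\|B\|\le3\sqrt n\}$ holds whp.

### B.1 Proof of Lemma 3.2

*Two typical events.* A *test* is a pair $P=(M,N)$ of matrices, with value $V(P)=\sum_{ij}(A_{ij}M_{ij}+B_{ji}N_{ij})$. Write $[P,P']=\mathbb EV(P)V(P')$ and $\|P\|_*^2=[P,P]$. Put $h_k=\sqrt{2\ln(en/k)}$.

**(E1)** Whp, for all nonempty $I,J$, every test supported on $I\times J$ with both ranks at most two satisfies
$$V(P)\le\|P\|_*\Big(\sqrt{|I|h_{|I|}^2+|J|h_{|J|}^2}+C\sqrt{|I|+|J|}\Big).$$
Indeed, $\|P\|_*^2\ge(1-\gamma)(\|M\|_F^2+\|N\|_F^2)$. So for fixed $I,J$, the supremum of $V(P)/\|P\|_*$ has mean $O(\sqrt{|I|+|J|})$. Now apply Gaussian concentration and $\binom nk\le e^{kh_k^2/2}$. The failure probability for sizes $k,l$ is at most $e^{-\sqrt{\ln n}-(k+l)/2}$, and these sum to $o(1)$.

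For $m\le cn$, take an $(m/n)$-net of the unit sphere of each $m$-dimensional coordinate subspace, with at most $(3en^2/m^2)^m$ points in total. Define $t_m$ by $n\,\mathbb P(Z>t_m)=100m\ln(en/m)$, so that $t_m\sim h_m$ as $n/m\to\infty$. Chernoff's bound and a union bound give:

**(E2)** Whp, for all such $m$ and all net points $\xi$, both $A\xi$ and $B\xi$ have at least $2m$ coordinates above $t_m$.

We also use two standard facts about a vector $f$. Removing its $l$ largest coordinates leaves norm at most $\|f\|_1/\sqrt l$. Cutting it into blocks of $l$ coordinates, in decreasing order of modulus, gives blocks whose norms sum to at most $|f|+\|f\|_1/\sqrt l$.

Suppose that no $Q$ works on $\mathcal N$, (E1) and (E2). Then, up to exchanging the agents, there is a sequence of such games and QRE with $q=\langle x^2\rangle\ge\langle y^2\rangle$ and $q\to\infty$. Put
$$\xi=x/|x|,\quad\eta=y/|y|,\quad r=\|\xi\|_1=\sqrt{n/q},\quad r'=\|\eta\|_1\ge r,\quad h=\sqrt{2\ln q}.$$
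For $|I|,|J|\ge r^2$, the bracket in (E1) is at most $(1+o(1))h\sqrt{|I|+|J|}$.

*Step 1: the actions in use have large rewards.* Let $m=\lceil r^2\ln q\rceil$. Some net point $\xi_0$ has $|\xi-\xi_0|=o(1)$ and $\|\xi-\xi_0\|_1=o(\sqrt m)$. Cutting into blocks and applying (E1), we see that $B(\xi-\xi_0)$ has norm $o(h\sqrt m)$ on any $m$ coordinates. By (E2), at least $m$ coordinates of $B\xi$ exceed $(1-\epsilon)h$, where $\epsilon=o(1)$. We may assume $\epsilon\ge1/h$.

Let $J^*=\{j:(B\xi)_j\ge(1-2\epsilon)h\}$. Since $y\propto\exp(g\sqrt q\,B\xi)$,
$$y_j\le qe^{-g\sqrt q}\qquad\text{for } j\notin J^*. \tag{6}$$

*Step 2: $r'=O(r)$.* Otherwise, pass to a subsequence with $r'/r\to\infty$. By (6), $\pi_2^TB\xi\ge(1-o(1))h$. Since $x$ is an increasing function of $A\pi_2$, we have $\xi^TA\pi_2\ge r\langle A\pi_2\rangle\ge-3r/r'$. Hence
$$\xi^T(\gamma A+B^T)\pi_2\ge(1-o(1))h.$$
Fix a large $K$, and let $k=\lceil Kr^2\rceil$ and $l=\lceil K^2r^2\rceil$. Split off the $k$ largest coordinates of $\xi$. Cut the remainder, and also $\pi_2$, into blocks of size $l$. The block norms sum to $O(K^{-1/2})$ and to at most $(1+o(1))/\sqrt l$, respectively. The entries of $\gamma A+B^T$ have variance $1-\gamma^2$, so (E1) gives
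$$\xi^T(\gamma A+B^T)\pi_2\le\big(\sqrt{1-\gamma^2}+O(K^{-1/2})+o(1)\big)h,$$
a contradiction. Step 1 therefore also applies to $A\eta$, and gives a corresponding set $I^*$.

*Step 3: a recursion over scales.* From now on $k,l$ range over $2^j\lceil r^2\rceil$, $j\ge0$. Let $I_k$ index the $\min(k,|I^*|)$ largest coordinates of $\xi$, and let $\xi_k$ be the restriction of $\xi$ to $I_k$. Define $J_k,\eta_k$ likewise. Put
$$n_k=|I_k|+|J_k|,\qquad P_k=(\mathbf 1_{I_k}\eta_k^T,\ \xi_k\mathbf 1_{J_k}^T).$$
Negative correlation gives $\|P_k\|_*^2\le n_k$. By (E1), for some $\epsilon'=o(1)$, tests of rank at most two on $I_k\times J_k$ obey $V(P)/h\le\frac12((1+\epsilon')n_k+\|P\|_*^2)$.

Let $f_k=(1+\epsilon')n_k-V(P_k)/h\ge0$. Apply the last inequality to $P_k+tP$ and optimize over $t\in\mathbb R$. For rank-one tests on $I_k\times J_k$, this gives
$$|V(P)/h-[P_k,P]|\le\sqrt{2f_k}\,\|P\|_*. \tag{7}$$
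Define
$$d_l=|\xi_{2l}-\xi_l|+|\eta_{2l}-\eta_l|,\qquad b_k=\sqrt k\sum_{l\ge k}d_l,\qquad e_k=\sum_{l\ge k}d_l\sqrt{2f_{2l}}.$$
The coordinates are sorted, so $\sum_l\sqrt l\,d_l\le Cr$. Hence $\sum_kb_k\le Cr$.

Let $\zeta\ge0$ be supported on $I_k$, and let $\eta^*$ be the restriction of $\eta$ to $J^*$. For each $l\ge k$, apply (7) at scale $2l$ to $(\zeta(\eta_{2l}-\eta_l)^T,0)$, and sum. By (6), $|A(\eta-\eta^*)|=o(r)$. We obtain
$$\frac{\zeta^TA(\eta-\eta_k)}h\le\|\zeta\|_1|\eta^*-\eta_k|^2-\gamma\,\xi^T\zeta\,\|\eta^*-\eta_k\|_1+|\zeta|\,(e_k+o(r)). \tag{8}$$
Take $\zeta=\mathbf 1_{I_k}$, and add the corresponding inequality for the second agent. The rewards $A\eta$ on $I^*$ and $B\xi$ on $J^*$ are at least $(1-o(1))h$. Thus, for some positive $\varepsilon=o(1)$ and all $k$,
$$f_k\le\varepsilon k+b_k^2+2\sqrt k\,e_k.$$
Let $F=\max_k(f_k-2\varepsilon k)_+$. Then $\sqrt k\,e_k\le b_k\sqrt{2F}+Cr\sqrt{\varepsilon k}$. It follows that $F\le Cr^2+Cr\sqrt F$, so $F\le Cr^2$.

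*Step 4: the contradiction.* Fix a large $N$. One of the scales $k$ with $1\le j\le N$ has $b_k\le Cr/N$. At this scale $\sqrt{2f_k}+e_k\le Cr/\sqrt N+o(r)$ and $|\xi_k|^2\ge1/2$. Add (8) with $\zeta=\xi_k$ to (7) with $P=(\xi_k\eta_k^T,0)$:
$$(1-o(1))\|\xi_k\|_1\le\xi_k^TA\eta/h\le\|\xi_k\|_1-\tfrac\gamma2\|\eta^*\|_1+Cr/\sqrt N+o(r).$$
We have $\|\xi_k\|_1\le r$, and $\|\eta^*\|_1\ge r-o(r)$ by (6). The inequality is therefore impossible for large $N$. ∎

### B.2 Random determinants

For complex $n\times n$ matrices $L,T$ whose kernels intersect trivially, put
$$\Pi(t)=\det(L^*L+tT^*T),\qquad\Psi(L,T)=\tfrac12\sup_{t\ge0}\,[\ln\Pi(t)-nt].$$

**Lemma B.1.** *Let $W$ have independent real $N(0,1/n)$ entries. Put $M=L-WT$ and $D_\eta=\det(M^*M+\eta^2T^*T)$. Then*
$$\mathbb ED_0\ge e^{2\Psi},\qquad\mathbb ED_\eta\le(1+1/\eta)\,e^{2\Psi+2\eta n}\quad(\eta>0). \tag{9}$$
*For every $\varepsilon>0$ there is $c>0$ such that, for large $n$ and uniformly in $L,T$,*
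$$\mathbb P(\ln|\det M|>\Psi+\varepsilon n)\le e^{-cn^2},\qquad\mathbb P(\ln|\det M|<\Psi-\varepsilon n)\le e^{-cn}.$$

*Proof.* Let $\zeta$ be a circular complex Gaussian with $\mathbb E|\zeta|^2=1/n$. We use the identity $\mathbb ED_\eta=\mathbb E\,\Pi(|\eta+\zeta|^2)$, a duality of the kind studied in [10]. To verify it, reduce to $T=I$ by factoring out $T$ and using continuity. Then
$$D_\eta=\sum_{|I|=|J|}\eta^{2(n-|I|)}|\det M_{IJ}|^2.$$
Distinct square-free monomials in $W$ are orthogonal. Hence each squared minor of $L$ of order $n-l$ enters $\mathbb ED_\eta$ with coefficient $\sum_j\binom lj^2j!\,n^{-j}\eta^{2(l-j)}=\mathbb E|\eta+\zeta|^{2l}$. This proves the identity.

The polynomial $\Pi$ has nonnegative coefficients and degree at most $n$. Thus $\mathbb ED_0\ge\Pi(t)\,\mathbb P(|\zeta|^2\ge t)=\Pi(t)e^{-nt}$. Also $\Pi(t)\le(1+\eta)^ne^{2\Psi+nt/(1+\eta)}$, and integrating this bound completes (9).

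The function $\ln D_\eta$ is $(1/\eta)$-Lipschitz in the standard Gaussian matrix $\sqrt nW$. Gaussian concentration and (9) give the upper tail. They also give $\mathbb ED_0^2\le C_\eta e^{4\Psi+4\eta n}$. By the Paley–Zygmund inequality,
$$\mathbb P(D_0\ge e^{2\Psi}/2)\ge c_\eta e^{-4\eta n}. \tag{10}$$

Given all rows of $W$ but one, $\det M$ is an affine function of a Gaussian vector. Its modulus is below $t$ times its conditional $L^2$ norm with probability at most $Ct$. So the row-by-row martingale differences $\delta_i$ of $\ln|\det M|$ satisfy $\mathbb E[e^{|\delta_i|/2}\mid\text{past}]\le C$. By Bernstein's inequality, a deviation of $\varepsilon n/3$ from the mean has probability at most $2e^{-c\varepsilon^2n}$ for $\varepsilon\le1$. Comparing with (10) for $\eta\ll\varepsilon^2$ shows that the mean is at least $\Psi-\varepsilon n/2$. The lower tail follows. ∎

### B.3 The Jacobian at an equilibrium

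We use the weighted Kac–Rice formula [1; 2, Chapter 6]. Let $F$ be a smooth Gaussian field from an open subset of $\mathbb R^D$ to $\mathbb R^d$, with every $F(t)$ nondegenerate. The expected $(D-d)$-dimensional measure of its zeros $t$ at which a Borel event $\mathcal E_t$ holds is
$$\int p_{F(t)}(0)\;\mathbb E\Big[\sqrt{\det F'(t)F'(t)^T};\ \mathcal E_t\ \Big|\ F(t)=0\Big]\,dt,$$
where $p_{F(t)}$ is the density of $F(t)$. We apply it to $F=(Gy-u,Hx-v)$. Write $\mathsf p(u,v)$ for the density factor, and $\mathbb P_{u,v},\mathbb E_{u,v}$ for the conditional law and expectation.

Fix $Q$ and $\bar g$. Estimates below are uniform over $g\in[n^{-2},\bar g]$ and over $(u,v)$ in
$$\mathcal K=\{\langle x^2\rangle,\langle y^2\rangle\le Q,\ \ |u|,|v|\le3g\sqrt{Qn}\}.$$
Put $\sigma_1^2=g^2\langle y^2\rangle$, $\sigma_2^2=g^2\langle x^2\rangle$ and $\tilde g=g\sqrt{1-\gamma^2}$. Let $P_x,P_y$ be the projections onto $x^\perp,y^\perp$. Under $\mathbb P_{u,v}$, Gaussian regression gives
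$$H=\frac{vx^T}{|x|^2}+\frac{y\,b^T}{|y|^2}+P_yH'P_x,\qquad b=P_x(\zeta-\gamma u). \tag{11}$$
Here $H'$ is an unconditioned copy of $H$, and $\zeta\sim N(0,(1-\gamma^2)\sigma_1^2I)$ is independent of it. Note that $H-H'$ has rank at most two.

Write $G=-\gamma H^T+\tilde gW$, where before conditioning $W$ is as in Lemma B.1 and independent of $H$. Let $S=Y^{1/2}HX^{1/2}$ and
$$\Delta_0(\lambda)=\det(I+\gamma\lambda^{-2}S^TS),$$
$$T_\lambda=YHX(\lambda^2+\gamma H^TYHX)^{-1}=Y^{1/2}S(\lambda^2+\gamma S^TS)^{-1}X^{1/2}.$$
Then $\Delta=\Delta_0\det M_\lambda$, where $M_\lambda=I-\tilde gWT_\lambda$. Partial fractions and Hölder's inequality for Schatten norms give
$$\|S(\lambda^2+\gamma S^TS)^{-1}\|\le\frac1{\sqrt\gamma\operatorname{Re}\lambda},\qquad\|T_\lambda\|_F^2\le\frac{Qn}{\gamma(\operatorname{Re}\lambda)^2}. \tag{12}$$
Given $H$, the conditioning says only that $\tilde gWy=e:=u+\gamma H^Ty$. Thus, with an independent copy $W'$ of the unconditioned $W$,
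$$M_\lambda=L_\lambda-W'T'_\lambda,\qquad L_\lambda=I-e\,y^TT_\lambda/|y|^2,\qquad T'_\lambda=\tilde gP_yT_\lambda. \tag{13}$$
If $\|H\|\le3g$ and $\operatorname{Re}\lambda\ge1$, then
$$|\Psi(L_\lambda,T'_\lambda)-\Psi(I,\tilde gT_\lambda)|\le C\ln n. \tag{14}$$
To see this, restrict both suprema to $t\in[1/n,1]$, which changes them by $O(1)$. The range of $T_\lambda$ is orthogonal to $\mathbf 1$, so $|T_\lambda f|\le\sqrt Q\,|P_yT_\lambda f|$. Also $|f|\le|L_\lambda f|+C|T_\lambda f|$. Hence both quadratic forms defining $\Pi(t)$ have eigenvalues in $[n^{-C},n^C]$. They agree on $\{f:y^TT_\lambda f=0\}$, so interlacing gives (14).

Set $\varphi(\lambda)=\frac1n\ln|\det M_\lambda|$. The next lemma is deterministic.

**Lemma B.2.** *Fix $R\ge1$, $\varepsilon>0$ and $\lambda_0$ with $\operatorname{Re}\lambda_0>1$. There are $\varepsilon'>0$ and a finite set $\mathcal F\subset\{\operatorname{Re}\lambda>R\}$, independent of $n$, with the following property. On $\mathcal N$, if a QRE in $\mathcal K$ is not unstable and $\varphi\le\varepsilon'$ on $\mathcal F$, then $\varphi(1)\le\varepsilon$ and $\varphi(\lambda_0)\le\varepsilon$.*

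*Proof.* Write $\Delta(\lambda)=\prod_{j=1}^n(1-z_j^2/\lambda^2)$, and let $\nu$ be the empirical law of the $z_j$. Define $\nu_0$ from $\Delta_0$ in the same way. Both measures live on the strip $|\operatorname{Re}z|\le1$. Both have bounded second moments, since Weyl's inequality gives $\sum|z_j|^2\le\|X^{1/2}GY^{1/2}\|_F\|S\|_F\le Cn$, and $\|S\|_F^2\le Cn$. Moreover,
$$\varphi(\lambda)=\int\ln|1-z^2/\lambda^2|\;d(\nu-\nu_0)(z).$$
Thus $\varphi$ ranges over a locally bounded family of harmonic functions on $\operatorname{Re}\lambda>1$, and $|\varphi(\lambda)|\le C/\lambda^2$ for real $\lambda\ge2$.

Suppose that a limit point of this family is nonpositive on $\operatorname{Re}\lambda>R$. By Harnack's inequality, a positive harmonic function on this half-plane is at least $c/\lambda$ for large real $\lambda$. The limit therefore vanishes there, and hence on all of $\operatorname{Re}\lambda>1$. By compactness, we can choose $\mathcal F$ and $\varepsilon'$ that force $\varphi\le\varepsilon/2$ at $\lambda_0$ and at $\lambda_1=1+\varepsilon/4$.

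Finally, $|1\pm z_j|\le|\lambda_1\pm z_j|$ and $\Delta_0(\lambda_1)\le\Delta_0(1)$. Hence $\varphi(1)\le\varphi(\lambda_1)+2\ln\lambda_1\le\varepsilon$. ∎

**Lemma B.3.** *Consider points of $\mathcal K$ along which $g$ has a positive limit and $x,y$ converge in $\mathcal W_2$ to one profile at that limit. Then the squared singular values of $T_\lambda$ are uniformly integrable, uniformly in $H$. For every $\varepsilon>0$, with $\mathbb P_{u,v}$-probability at least $1-e^{-cn^2}$ for large $n$,*
$$\sup_{\operatorname{Re}\lambda\ge1/2}\left|\frac{\tilde g^2\|T_\lambda\|_F^2}{n}-\frac{(1-\gamma^2)\Lambda(\lambda)^2}{1-\gamma^2\Lambda(\lambda)^2}\right|\le\varepsilon .$$

The limiting expression is below, at or above $1$ exactly when $\Lambda(\lambda)$ is.

*Proof.* By (12), the $(2k-1)$-th singular value of $T_\lambda$ is at most $C\sqrt{x_{(k)}y_{(k)}}$, where $x_{(k)}$ is the $k$-th largest coordinate. This proves uniform integrability.

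Replace $H$ by $H'$, and $X,Y$ by the diagonal matrices with entries $\min(x_i,\ell)$ and $\min(y_j,\ell)$. This changes $T_\lambda$ by a matrix of rank $O(1+n/\ell)$ and preserves the singular value bound. So the change in $\|T_\lambda\|_F^2/n$ vanishes as $n\to\infty$ and then $\ell\to\infty$.

Let $D$ be the resulting $2n\times2n$ diagonal matrix, and put
$$K=\sqrt\gamma\begin{pmatrix}0&-H'^T\\H'&0\end{pmatrix},\qquad R=(\lambda D^{-1}-K)^{-1}.$$
Then $\|R\|\le2\ell$, and the lower left block is $R^{21}=\sqrt\gamma\,T_\lambda$. Normalized traces and normalized squared Frobenius norms of the blocks are $O(1/n)$-Lipschitz in the underlying standard Gaussians. They therefore have variance $O(n^{-2})$ and concentrate at speed $n^2$.

Let $a'$ denote the block other than $a$. Put $k_a=\gamma g^2\mathbb E\operatorname{tr}R^{a'a'}/n$ and $m_a=\mathbb E\|R^{a1}\|_F^2/n$. Apply Gaussian integration by parts to $\lambda R=D+DKR$, using $\partial R/\partial K_{ij}=R(E_{ij}-E_{ji})R$, where $E_{ij}$ are the matrix units. For $i$ in block $a$,
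$$(\lambda+k_aD_{ii})\,\mathbb ER_{ii}=D_{ii}+O(1/n),$$
$$(\lambda+k_aD_{ii})\,\mathbb E\sum_{j\in\text{block }1}|R_{ij}|^2=D_{ii}\,\overline{\mathbb ER_{ii}}\;(\mathbf 1_{a=1}+\gamma g^2m_{a'})+O(1/n).$$
The errors consist of covariances with the concentrated quantities, and of entries of bounded matrix products divided by $n$.

By Lemma A.1, $k_1$ and $k_2$ converge to the value $\kappa(\lambda)$ associated with $\min(\mathsf x,\ell)$. With the corresponding $\Lambda$, summing the second equation gives $m_1=\Lambda/g^2+\gamma\Lambda m_2+o(1)$ and $m_2=\gamma\Lambda m_1+o(1)$. Solve for $m_2$ and let $\ell\to\infty$. This proves the claim at each $\lambda$.

Uniformity on compact sets follows from equicontinuity. For large $|\lambda|$, use $\|R\|_F\le C_\ell(\sqrt n+\|K\|_F)/|\lambda|$, where $\|K\|_F\le C\sqrt n$ with probability $1-e^{-cn^2}$. ∎

### B.4 The Kac–Rice integral

Let $\mathrm e_k$ be the elementary symmetric polynomials, and put
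$$\mathcal D(u,v)=\sum_{k=0}^nk!\,(\gamma g^2/n)^k\,\mathrm e_k(x)\,\mathrm e_k(y)\ \ge1.$$
We claim that
$$\mathbb E_{u,v}\Delta_0(1)^2\le n^C\mathcal D^2. \tag{15}$$
Replacing $X,Y$ by $\operatorname{diag}(x),\operatorname{diag}(y)$ increases $\Delta_0(1)$. By interlacing, replacing $H$ by $H'$ changes the mean of its logarithm by $O(\ln n)$. After both replacements its mean is $\mathcal D$, by Cauchy–Binet. Hence $\mathbb E_{u,v}\ln\Delta_0(1)\le\ln\mathcal D+C\ln n$. Since $\nabla_H\ln\Delta_0(1)=2\gamma T_1$, Gaussian concentration and (12) give (15).

The change of variables in the next lemma resembles the one used to count TAP states [6].

**Lemma B.4.** *To each $(u,v)\in\mathcal K$ one can assign $\kappa_1,\kappa_2\in(0,Cg]$ and $d\in\mathbb R$ such that the following hold for $z=(u+\kappa_1x)/\sigma_1$ and $z'=(v+\kappa_2y)/\sigma_2$.*

*(i) Let $\mathcal Z\subset\mathbb R^{2n}$ be Borel, and let $\omega$ be the standard Gaussian measure of its $1$-neighbourhood. For $d_0\ge0$,*
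$$\int_{\mathcal K}\mathbf 1\{(z,z')\in\mathcal Z,\ |d|\ge d_0\}\;\mathsf p\,\mathcal D\le n^Ce^{-d_0^2}\,\omega .$$

*(ii) Suppose that $g$ has a positive limit, $z,z'\to N(0,1)$ in $\mathcal W_2$, and $d=o(\sqrt n)$. Then, along a subsequence, $x$ and $y$ converge in $\mathcal W_2$ to the same profile, and $(\kappa_i,\sigma_i)$ converge to its parameters.*

*Proof.* The vectors $Gy/\sigma_1$ and $Hx/\sigma_2$ are standard Gaussian. They are correlated only through their components along $x$ and $y$. Put $s=x^Tu/(\sigma_1|x|)$ and $t=y^Tv/(\sigma_2|y|)$. Then
$$\mathsf p=\frac{(1-\gamma^2)^{-1/2}}{(2\pi\sigma_1\sigma_2)^n}\exp\Big(-\frac{|u|^2}{2\sigma_1^2}-\frac{|v|^2}{2\sigma_2^2}+\frac{s^2+t^2}2-\frac{s^2+t^2+2\gamma st}{2(1-\gamma^2)}\Big).$$
Let $k$ index a largest term of $\mathcal D$, and let $k'=\max(k,1)$. Choose $a_1,a_2>0$ with $a_1a_2=\gamma k'$ and
$$\gamma(s+a_1)-a_2=\gamma(t+a_2)-a_1=:d.$$
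This prescribes their product and difference, so it is possible, and $a_i\le C\sqrt n$. Set $\kappa_1=a_1\sigma_1/|x|$ and $\kappa_2=a_2\sigma_2/|y|$. Then $\kappa_1\kappa_2=\gamma g^2k'/n$. The bound $\kappa_1^k\mathrm e_k(x)\le\prod(1+\kappa_1x_i)$ and Stirling's formula give
$$\mathcal D\le Cn^2e^{-a_1a_2/\gamma}\prod_i(1+\kappa_1x_i)\prod_j(1+\kappa_2y_j).$$
We have $|z|^2=|u|^2/\sigma_1^2+2a_1s+a_1^2$, and similarly for $z'$. Passing to sums and differences of the variables, one checks that
$$(s+a_1)^2+(t+a_2)^2-\frac{s^2+t^2+2\gamma st}{1-\gamma^2}-\frac{2a_1a_2}\gamma=-\frac{2d^2}{\gamma(1-\gamma)}.$$
With $\phi$ the standard normal density, it follows that
$$\mathsf p\,\mathcal D\le Cn^2e^{-d^2}\prod_i\frac{1+\kappa_1x_i}{\sigma_1}\phi(z_i)\prod_j\frac{1+\kappa_2y_j}{\sigma_2}\phi(z'_j). \tag{16}$$

Let $\rho_1=\ln\langle e^u\rangle$ and $\rho_2=\ln\langle e^v\rangle$. These are bounded on $\mathcal K$. Indeed, $\rho_1\ge\langle u\rangle$, while $u_i\ge\rho_1-\ln2$ for at least $n/(4Q)$ coordinates.

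Round the six parameters $\sigma_i,\kappa_i,\rho_i$ to a grid of mesh $n^{-20}$. This changes $(z,z')$ by $o(1)$, and the right side of (16) by a bounded factor. For each of the polynomially many rounded values, the map $u_i\mapsto(u_i+\kappa_1e^{u_i-\rho_1})/\sigma_1$ is increasing, and its derivative is the corresponding prefactor in (16). Changing variables proves (i).

For (ii), pass to a subsequence along which the six parameters converge. Then $x$ converges weakly to the solution $\mathsf x$ of $\ln\mathsf x+\kappa_1\mathsf x=\sigma_1Z-\rho_1$. Since $\langle x^2\rangle\le Q$, we have $\mathbb E\mathsf x=1$ and
$$\langle xz\rangle\to\mathbb E[\mathsf xZ]=\sigma_1\,\mathbb E\frac{\mathsf x}{1+\kappa_1\mathsf x}.$$
Now $d=(n/|x|)\,(\gamma\langle xz\rangle-\kappa_2\sigma_1/g^2)$. In the limit, therefore, $\kappa_2=\gamma g^2\mathbb E[\mathsf x/(1+\kappa_1\mathsf x)]>0$. The corresponding equation holds for $\kappa_1$ and the limit $\mathsf y$ of $y$.

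Since $\kappa_1>0$, $x_i$ is a uniformly Lipschitz function of $z_i$. So the convergence holds in $\mathcal W_2$, and likewise for $y$. Hence $\sigma_1^2=g^2\mathbb E\mathsf y^2$ and $\sigma_2^2=g^2\mathbb E\mathsf x^2$.

For both $w=\kappa_1\mathsf x$ and $w=\kappa_2\mathsf y$, the two numbers in Lemma A.2 equal $\kappa_1\kappa_2/(\gamma g^2)$ and $g^2\,\mathbb E\mathsf x^2\,\mathbb E\mathsf y^2$. The two laws therefore agree, and (2) holds. ∎

### B.5 Proof of Theorem 3.1

Take $Q$ from Lemma 3.2. By Kac–Rice, the probability that some QRE is not unstable is at most $o(1)+\int_{\mathcal K}\mathsf p\,\mathcal I$, where
$$\mathcal I(u,v)=\mathbb E_{u,v}\big[|\Delta(1)|;\ \mathcal N,\ \text{not unstable}\big].$$
By (12), there is $R$ such that $\tilde g^2\|T_\lambda\|_F^2\le n$ for $\operatorname{Re}\lambda>R$. For such $\lambda$ we have $\Psi(I,\tilde gT_\lambda)=0$. By (14) and Lemma B.1, the event that $\mathcal N$ holds and $\varphi>\varepsilon'$ somewhere on $\mathcal F$ has probability at most $e^{-cn^2}$. On $\mathcal N$ we also have $|\Delta(1)|\le e^{Cn}$. So Lemma B.2 gives, for every fixed $\varepsilon$ and $\lambda_0$,
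$$\mathcal I\le e^{\varepsilon n}\,\mathbb E_{u,v}\big[\Delta_0(1);\ \mathcal N,\ \varphi(\lambda_0)\le\varepsilon\big]+e^{Cn-cn^2}. \tag{17}$$
In particular, (15) gives $\mathcal I\le e^{o(n)}\mathcal D$ uniformly on $\mathcal K$.

We claim that there is $\delta>0$ such that, for large $n$, $\mathcal I\le e^{-\delta n}\mathcal D$ whenever $z,z'$ are within $\mathcal W_2$-distance $\delta$ of $N(0,1)$ and $|d|\le\delta\sqrt n$.

If not, take counterexamples with $\delta\to0$ and $n\to\infty$. By Lemma B.4(ii), a subsequence converges to a profile. Since $\tau<\tau_*$, this profile has $\Lambda(\lambda_0)>1$ for some $\lambda_0$, and by continuity we may take $\operatorname{Re}\lambda_0>1$. By Lemma B.3, with probability $1-e^{-cn^2}$ the squared singular values of $\tilde gT_{\lambda_0}$ have average at least $1+c$. They are also uniformly integrable. Taking a small fixed $t$ in the definition of $\Psi$ gives $\Psi(I,\tilde gT_{\lambda_0})\ge3c_1n$ for some $c_1>0$.

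By (14) and Lemma B.1, $\mathbb P_{u,v}(\mathcal N,\ \varphi(\lambda_0)\le c_1)\le e^{-c_2n}$. Apply (17) with $\varepsilon<\min(c_1,c_2/4)$, followed by Cauchy–Schwarz and (15). We get $\mathcal I\le e^{-c_2n/5}\mathcal D$, a contradiction. This proves the claim.

By Lemma B.4(i), $\int_{\mathcal K}\mathsf p\mathcal D\le n^C$, so the points covered by the claim contribute $o(1)$. The $\mathcal W_2$-distance from a Gaussian sample to $N(0,1)$ is $n^{-1/2}$-Lipschitz and has mean $o(1)$. So the remaining points have $\int\mathsf p\mathcal D\le e^{-cn}$, again by Lemma B.4(i). They also contribute $o(1)$, and whp every QRE is unstable.

Trajectories of (1) are bounded, so convergence of SQL implies convergence to a QRE. By Sard's theorem, the QRE are almost surely nondegenerate and finite in number. By the center-stable manifold theorem, each unstable QRE attracts a null set. This set is invariant under adding constants to $u$ and $v$, so the corresponding set of choice distributions is null. ∎

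## C Omitted Proofs of Section 4

We say that an event is *overwhelming* if its failure probability decays faster than every power of $n$. The next lemma uses Bolthausen's conditioning technique [5].

**Lemma C.1.** *Let $W$ be as in Lemma B.1, and let $T$ be deterministic with $\|T\|\le n^{o(1)}$ and $\|T\|_F^2\le(1-c)n$. For fixed unit vectors $f,f'$, with overwhelming probability*
$$\|(I-WT)^{-1}\|\le n,\qquad|f'^T((I-WT)^{-1}-I)f|\le n^{-1/4}.$$

*Proof.* Let $m=\lceil\ln^2n\rceil$. Compute $(WT)^kf$ for $k\le m$ by querying $W$ successively on $2m$ real orthonormal vectors. These are obtained by Gram–Schmidt from the real and imaginary parts of $T(WT)^{k-1}f$. Each query is determined by earlier answers, so the answers form an $n\times2m$ matrix $\Xi$ with independent $N(0,1/n)$ entries.

By Gaussian and Hanson–Wright tail bounds, with overwhelming probability
$$\|\Xi\|\le2,\qquad\|T\Xi\|\le1-c/3,\qquad|f'^T\Xi|\le n^{-1/3}.$$
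We have $(WT)^kf=\Xi a_k$ with $|a_k|=|T(WT)^{k-1}f|$. Hence $|a_k|\le\|T\|(1-c/3)^{k-1}$. Applying this to each basis vector gives $\|(WT)^k\|\le n^{1/2+o(1)}(1-c/3)^k$ for $k\le m$. In particular, $\|(WT)^m\|$ is superpolynomially small. Summing the Neumann series proves both bounds. ∎

**Proof of Theorem 4.1.** Put $\bar g=1/\tau$, and let $c_0<1$ be a small absolute constant. In both cases there is $\bar\sigma$ such that
$$g(\bar\sigma)>\bar g,\qquad\bar\sigma\le1.01,\qquad\sqrt\gamma\,\bar\sigma\le c_0,\qquad\sup_{\operatorname{Re}\lambda\ge1}\Lambda<1\ \text{ for every }\sigma\le\bar\sigma. \tag{18}$$
In case (i), this follows from Lemma A.3(ii). In case (ii), take $\bar\sigma=c_0$ and use (5) and $\Lambda\le\sigma^2$.

*Step 1: a neighbourhood of the profiles.* For $g\in[n^{-2},\bar g]$, define
$$\operatorname{dist}(u,v,g)=\min_{0\le\sigma\le\bar\sigma}\big[\,|g-g(\sigma)|+\mathcal W_2(x,\mathsf x_\sigma)+\mathcal W_2(y,\mathsf x_\sigma)\big].$$
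Choose $Q$ so that $\operatorname{dist}\le1$ implies $\langle x^2\rangle,\langle y^2\rangle\le Q$. For a small fixed $\varepsilon$, let $U$ consist of the triples with $(u,v)\in\mathcal K$ and $\operatorname{dist}\le\varepsilon$.

Call a point *regular* if $|d|\le\ln n$, all coordinates of $z,z'$ have modulus at most $(\ln n)^{2/3}$, and $z,z'$ are within $\mathcal W_2$-distance $n^{-1/5}$ of $N(0,1)$. For a Gaussian sample the mean distance is $O(n^{-1/4})$ [9]. By Lemma B.4(i), the integral of $\mathsf p\mathcal D$ over irregular points is superpolynomially small.

At regular points $x_i\le Ce^{C|z_i|}\le n^{o(1)}$, and likewise for $y$. All empirical moments of $(x,u)$ and $(y,v)$ converge when the six parameters do.

We check that $\operatorname{dist}\to0$ along any sequence of regular points of $U$. If $g\to0$, then $x,y\to1$ in $\mathcal W_2$. Otherwise, Lemma B.4(ii) gives a limiting profile with $g(\sigma)\le\bar g$ and $\sigma=g\sqrt{\mathbb E\mathsf x^2}\le\bar\sigma+O(\varepsilon)$. For small $\varepsilon$, the first condition in (18) forces $\sigma<\bar\sigma$.

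*Step 2: a polynomial bound on the Jacobian.* For small $\varepsilon$ and large $n$, every point of $U$ satisfies $\tilde g^2\|T_1\|_F^2\le n$ except with probability $e^{-n^{3/2}}$. Otherwise, counterexamples with $\operatorname{dist}\to0$ would contradict (12) if $g\to0$, and Lemma B.3 with (18) if not. Hence (14) and (9), applied to (13) with $\eta=1/n$, give $\mathbb E[D_{1/n}\mid H]\le n^C$ for all non-exceptional $H$ with $\|H\|\le3g$.

Let $J$ be the Jacobian of (1). When $g$ is included among the variables, the Kac–Rice factor at a zero is
$$\mathcal J=|\Delta(1)|\sqrt{1+|J^{-1}(u,v)/g|^2}.$$
We have $I-GYHX=M_1(I+\gamma H^TYHX)$, and the last factor has inverse $I-\gamma H^TT_1$. Also $M_1^{-1}=I+\tilde gWT_1M_1^{-1}$. On $\mathcal N$, these identities give $\|J^{-1}\|\le n^C(1+\|T_1'M_1^{-1}\|)$. On the other hand,
$$D_{1/n}\ge|\det M_1|^2\,(1+n^{-2}\|T_1'M_1^{-1}\|^2).$$
So $\mathcal J^2\le n^C\Delta_0(1)^2D_{1/n}$. For exceptional $H$ we use $\mathcal J\le e^{Cn}$, which holds on $\mathcal N$ because the derivative of the field has squared Frobenius norm $O(n)$. By (15),
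$$\mathbb E_{u,v}[\mathcal J^2;\mathcal N]\le n^C\mathcal D^2\quad\text{on }U. \tag{19}$$

*Step 3: the principal branch stays in $U$.* By Sard's theorem, the QRE almost surely form a smooth one-dimensional manifold in $(u,v,g)$. On $\mathcal N$, the fixed-point map is a contraction for $g\le n^{-2}$. So the QRE is unique there, and at $g=n^{-2}$ it has $\operatorname{dist}=o(1)$ and $\Delta(1)>0$.

By compactness, the branch through this point reaches $g=\bar g$. Along the branch, the derivative of $g$ has the sign of $\det J=\Delta(1)$. Almost surely the QRE at $\bar g$ are nondegenerate, so $\Delta(1)>0$ at the first arrival.

Suppose the branch leaves $U$ before then. Since $\operatorname{dist}$ is $n^C$-Lipschitz, it contains an arc of length at least $n^{-C}$ on which $\varepsilon/2\le\operatorname{dist}\le\varepsilon$. By Step 1, this arc consists of irregular points. By Kac–Rice and (19), the expected length on $\mathcal N$ of the irregular QRE in $U$ is superpolynomially small. So whp the principal QRE lies in $U$.

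*Step 4: at most one zero.* Now let $g=\bar g$. We show that at regular points of $U$, with overwhelming $\mathbb P_{u,v}$-probability, $\Delta$ has at most one zero in $\operatorname{Re}\lambda\ge1$, counted with multiplicity. It suffices to treat a sequence converging to a profile with $\sigma<\bar\sigma$. All estimates in this step hold with overwhelming probability.

Since $\|GYHX\|\le n^{o(1)}$, there are no zeros with $|\lambda|>n$. By (12), (18) and Lemma B.3, Lemma C.1 applies to $T'_\lambda$ throughout some half-plane $\operatorname{Re}\lambda\ge1-c$. Apply it on a polynomially fine net of this half-plane within $|\lambda|\le n$, and extend by the resolvent identity. By (13) and the rank-one determinant formula, the zeros of $\Delta$ there are those of an analytic function
$$1-\theta(\lambda)+o(1),\qquad\theta(\lambda)=y^TT_\lambda e/|y|^2 .$$

We estimate $\theta$ using (11). By (5), each fixed empirical moment of $x,y,u/g,v/g,b/g,e/g$ is bounded by an absolute constant. Conditioning on $b$ and using the independence of $H'$, we get
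$$|X^{1/2}H^TYy|\le Cg\sqrt n,\qquad|Y^{1/2}HXe|\le Cg^2\sqrt n .$$
Now use (12) and the identity
$$\lambda^2T_\lambda=YHX-\gamma\,Y^{1/2}S\,\big[S^T(\lambda^2+\gamma SS^T)^{-1}\big]\,SX^{1/2}.$$
For $\operatorname{Re}\lambda\ge1/2$, and with absolute implied constants, they give
$$\lambda^2\theta(\lambda)=\frac{(y^TYv)(x^TXe)}{|x|^2|y|^2}+\frac{(y^TYy)(b^TXe)}{|y|^4}+O(\sqrt\gamma\,g^3)+o(1).$$
Recall that $e=u+\gamma H^Ty$ and $b=P_x(\zeta-\gamma u)$, and note that $\zeta^TP_xXu=o(n)$. So the second fraction is $O(\gamma g^2)+o(1)$, and replacing $e$ by $u$ in the first costs $O(\gamma g^2)$.

In the limit $u=\sigma Z-\kappa\mathsf x$. Gaussian integration by parts shows that $x^TXu/n$ and $y^TYv/n$ tend to $\sigma^2\mathbb E\mathsf x^2+O(\kappa)$. Thus $\theta(\lambda)=\sigma^4/\lambda^2+O(\sqrt\gamma\,g)+o(1)$. For small $c_0$, the error is below $10^{-3}$ on $\operatorname{Re}\lambda\ge1/2$.

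If there is a zero with $\operatorname{Re}\lambda\ge1$, then $\sigma^4\ge0.99$, and all such zeros lie in the convex set $\{\operatorname{Re}\lambda\ge1,\ |\lambda|^2\le1.05\}$. On this set $\operatorname{Re}(2\sigma^4/\lambda^3)>1$. By Cauchy's estimates, the derivative of $1-\theta+o(1)$ has positive real part there. The function is therefore injective on this set, and has at most one zero, which is simple.

*Step 5: conclusion.* Apply Kac–Rice at $g=\bar g$, together with (19), Cauchy–Schwarz and Lemma B.4(i). Whp every QRE in $U$ at this rate is regular and has the property in Step 4. By conjugation symmetry, a lone zero must be real. At the principal QRE we have $\Delta(1)>0$ and $\Delta(+\infty)=1$, so the number of real zeros in $[1,\infty)$ is even. Hence there are none, and this QRE is stable.

A stable QRE attracts an open set. The last assertion of the theorem now follows from Theorem 3.1. ∎

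**Proof of Theorem 4.2.** Lemma A.3(i) and $g\le\sigma$ give $\tau_{\rm GF}>0$. Profiles with $\sigma<1$ show that $\tau_*<\infty$. The statements for small $\gamma$ follow from Lemma A.3(ii).

Now let $\varepsilon=1-\gamma\to0$ and $\sigma\to\infty$. At $\mu=m\sigma$, the ratio $\mathbb Ew^2/(\sigma^2\mathbb Ep)$ tends to $\mathbb E[(Z+m)^2\mid Z+m>0]$. This is strictly increasing in $m$ and equals $1$ at $m=0$. By (4), $\mu/\sigma\to0$. Hence $\mathbb E\mathsf x^2\to\pi$ and $g\sim\sigma/\sqrt\pi$.

Since $p(1-p)\ge c/s$ for $s\ge1$,
$$1-\gamma\Lambda(1)=\mathbb E[p(1-p)]/\mathbb Ep\ge c\,\frac{\ln\sigma}\sigma .$$
For $\sigma=c'\ln(1/\varepsilon)/\varepsilon$ with small $c'$, the right side is at least $\varepsilon$. Then $\Lambda(1)\le1$, which proves the bound on $\tau_{\rm GF}$.

Next consider any profile with $g\ge1/\varepsilon$, and put $k(\zeta)=\kappa(g\zeta)/g$. Then $k=\gamma\,\mathbb E[\mathsf x/(\zeta+k\mathsf x)]$. By (3), $|k|^2\le\gamma^2\Lambda<1$. By Jensen's inequality, $k(1)\ge\gamma/(1+\mathbb E\mathsf x^2)\ge c$.

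Apply Poisson's formula to the bounded harmonic function $\operatorname{Re}k$ on $\operatorname{Re}\zeta>1/g$. Boundary points with very small or very large imaginary part have small harmonic measure as seen from $1$. So there is $\zeta=1/g+i\omega$ with $c\le|\omega|\le C$ and $\operatorname{Re}k(\zeta)\ge c$. At this point $|\zeta+k\mathsf x|\ge\max(c\mathsf x,|\omega|-\mathsf x)\ge c''$, and (3) gives
$$1-\gamma\Lambda(1+ig\omega)\le C/g.$$
If $\Lambda\le1$ throughout $\operatorname{Re}\lambda\ge1$, the left side is at least $\varepsilon$, so $g\le C/\varepsilon$. Therefore $\tau_*\ge c\,\varepsilon$. ∎
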